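\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Ec}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\mb}{\overline m}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Environmental schedules that most impede adaptation,\\ for arbitrary fitness landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an asexual population structured by phenotype, under mutation and selection, and ask which temporal changes of the environment damage it the most. Among all schedules that alternate between two environments (two drugs, say), with given time shares and a given bound on the switching rate, we prove that strictly periodic alternation minimises the long-run mean fitness. This holds for arbitrary fitness landscapes, in any dimension, and for diffusive as well as nonlocal mutations. For an optimum moving along a segment in a concave landscape, we deduce that the square wave is the most damaging trajectory with given range, mean position and mean speed.

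For diffusive mutations, we then characterise the pairs of periodic environments that are ranked in the same way by every landscape: one of them must `fold' onto the other. As a consequence, regular cycling is no longer universally optimal with three drugs. Finally, we disprove a conjecture of Bogosel, Mazari-Fouquer and Nadin on the most favourable ordering of a periodic environment.
\end{abstract}

\section{Introduction and main assumptions}

A treatment is an environment that we choose. When two antibiotics are alternated, or when a dose is varied, the pathogen adapts to each condition in turn, and the schedule can decide whether it grows or declines. Its fitness landscape is seldom known. One would therefore like to have scheduling rules that hold whatever the landscape.

We work with the standard replicator-mutator equation for the distribution $q(t,\cdot)$ of a phenotype $x\in\R^n$:
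\begin{equation}\label{eq:main}
\p_t q=\M q+q\,\big(m(t,x)-\mb(t)\big),\qquad \mb(t)=\int_{\R^n}m(t,x)\,q(t,x)\,dx .
\end{equation}
Here $m(t,x)$ is the fitness of $x$ at time $t$, and the mutation operator is
$$\M q=\frac{\mu^2}{2}\Delta q+U\,(J\star q-q),\qquad \mu,U\ge0,\quad \mu+U>0 .$$
The kernel $J$ is a continuous, positive and even probability density with $\int e^{|x|}J<\infty$. The initial density $q_0$ is bounded, is bounded away from $0$ on some ball, and satisfies $\int e^{|x|}q_0<\infty$. Growth or decline is governed by the time average of the mean fitness $\mb$.

Roques, Patout, Bonnefon and Martin \cite{RPBM} computed $\mb(t)$ explicitly for diffusive mutations ($U=0$) in Fisher's geometrical model
\begin{equation}\label{eq:FGM}
m(t,x)=-\tfrac12\,|x-\delta(t)\,\mathbf u|^2 ,
\end{equation}
where $\mathbf u$ is a unit vector and $\delta$ is an arbitrary trajectory; see \cite{Lav} for an extension. Their motivation was the design of strategies against drug resistance. They conjectured that raising the frequency of a periodic environment always impedes adaptation, and left non-quadratic landscapes as an open direction.

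For general landscapes there is no formula. In a periodic environment, the average of $\mb$ is given by a principal eigenvalue \cite{CN,FM}. In bounded domains, it is at least the value obtained in the time-averaged environment \cite{HSV}, and it decreases with the frequency, as shown by Liu, Lou, Peng and Zhou \cite{LLPZ} (see \cite{LLS} for patch models). These results compare an environment with accelerated copies of itself. They do not say how a limited number of switches should be placed.

That question has been studied through the comparison of periodic and random switching. Hufton, Lin and Galla \cite{HLG} observed in a two-phenotype model that random switching gives the larger growth rate. Monmarch\'e, Schreiber and Strickler \cite{MSS} expanded both growth rates in the limits of slow and fast switching. In the opposite direction, Bogosel, Mazari-Fouquer and Nadin \cite{BMN} looked for the ordering of an environment that is the most favourable to the population, and conjectured that it is the symmetric decreasing one.

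In this work we solve the two-environment scheduling problem for every landscape and every switching rate, and we determine exactly which landscape-free comparisons exist between periodic environments. The main idea is that symmetric mutations allow a family of lineages to replay its response to a reference schedule forwards or backwards in time, with the same gain in both directions. If the actual schedule can be traced out by moving back and forth along the reference one, the population does at least as well in it.

Several ingredients are borrowed. The functional $\int\rho\ln v$ comes from \cite{DV} and underlies \cite{LLPZ}. Our use of Jensen's inequality is the general relative entropy principle of \cite{MMP}. Entropy estimates along walks that reverse direction were used for a single symmetric matrix by Sa\u{g}lam \cite{Sag}. The variables $\sqrt{\phi\psi}$ and $\frac12\ln(\phi/\psi)$ appear in \cite{BMN}, and closed measures are a tool of Lagrangian dynamics \cite{Man}.

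Section~\ref{sec:results} contains the statements and Section~\ref{sec:disc} discusses their scope. The proofs are given in Section~\ref{sec:proofs}, with some standard facts collected in Appendix~A.

\section{Main results}\label{sec:results}

\subsection{Time-averaged mean fitness}
Let $(X_t)$ be the symmetric L\'evy process with generator $\M$. If $m$ is locally bounded and bounded above, the solution of $\p_tv=\M v+m\,v$ with $v(0)=q_0$ is given by the Feynman--Kac formula
\begin{equation}\label{eq:FK}
\int v(t,x)\,h(x)\,dx=\int q_0(x)\,\E_x\Big[e^{\int_0^tm(s,X_s)\,ds}\,h(X_t)\Big]dx .
\end{equation}
We understand \eqref{eq:main} in the sense that $q=v/\int v$. The time average of the mean fitness is then
$$\langle\mb\rangle_t:=\frac1t\ln\int v(t,x)\,dx=\frac1t\int_0^t\mb(s)\,ds .$$

\subsection{Alternating two environments}
Let $m_A,m_B:\R^n\to\R$ be continuous and bounded above. They need not be related in any way. Set $A=\M+m_A$ and $B=\M+m_B$, and let $e^{tA},e^{tB}$ be the corresponding symmetric semigroups on $L^2(\R^n)$.

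A \emph{schedule} assigns to each time one of the two landscapes, with finitely many switches in bounded intervals. We write $t_A$ and $t_B$ for the times spent in $A$ and $B$ before time $t$, and $N(t)$ for the number of switches. For $a,b>0$, the \emph{regular schedule} applies $A$ during a time $a$, then $B$ during a time $b$, and repeats. Define
$$\Lambda(a,b):=\frac{2}{a+b}\,\ln\big\|e^{bB/2}e^{aA/2}\big\|_{L^2\to L^2}.$$

\begin{theorem}\label{th:two}
Let $a,b>0$.

(i) Under the regular schedule, $\langle\mb\rangle_t\to\Lambda(a,b)$ as $t\to+\infty$.

(ii) Under any schedule such that $t_A/t\to a/(a+b)$ and $\limsup N(t)/t\le 2/(a+b)$,
$$\liminf_{t\to+\infty}\ \langle\mb\rangle_t\ \ge\ \Lambda(a,b).$$

(iii) For each $\eps>0$ there are $\alpha,\beta\in\R$ and $\gamma,C\ge0$ such that $\alpha a+\beta b-2\gamma\ge(a+b)\Lambda(a,b)-\eps$ and, for every schedule and every $t>0$,
\begin{equation}\label{eq:affine}
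t\,\langle\mb\rangle_t\ \ge\ \alpha\,t_A+\beta\,t_B-\gamma\,N(t)-C .
\end{equation}
\end{theorem}

Thus, if some schedule with these shares and this switching budget keeps the long-run growth rate below a given value, the regular one does too. The competing schedule may be aperiodic, random, or produced by a feedback on the state of the population. For instance, (ii) holds almost surely when the dwell times are stationary and ergodic with means $a$ and $b$. Part (iii) covers the transient phase as well.

The proof only uses the symmetry and the positivity of the semigroups. It therefore applies to patch models, even when the symmetric dispersal rates depend on the environment. We write $r(\cdot)$ for the spectral radius.

\begin{corollary}\label{cor:matrix}
Let $A,B$ be real symmetric matrices with nonnegative off-diagonal entries. Let $a_1,\dots,a_k>0$ have mean $a$, and let $b_1,\dots,b_k>0$ have mean $b$. Then
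$$r\big(e^{b_kB}e^{a_kA}\cdots e^{b_1B}e^{a_1A}\big)\ \ge\ r\big(e^{bB}e^{aA}\big)^k .$$
\end{corollary}

\subsection{The most damaging trajectory of a moving optimum}
We now let the environment vary continuously. Let $U=0$ and $m(t,x)=M(\delta(t),x)$, where $M:[0,D]\times\R^n\to\R$ is continuous, concave and bounded above. The main example is $M(\delta,x)=m_0(x-\delta\,\mathbf u)$, with $m_0$ any concave landscape that is bounded above. We define $\Lambda(a,b)$ with $m_A=M(0,\cdot)$ and $m_B=M(D,\cdot)$.

\begin{theorem}\label{th:square}
Let $\bar\delta\in(0,D)$ and $\bar c>0$. Let $\delta:\R_+\to[0,D]$ have locally bounded variation, with
$$\lim_{t\to+\infty}\frac1t\int_0^t\delta=\bar\delta\qquad\hbox{and}\qquad\limsup_{t\to+\infty}\frac1t\,\mathrm{Var}_{[0,t]}\,\delta\le\bar c .$$
Then
$$\liminf_{t\to+\infty}\ \langle\mb\rangle_t\ \ge\ \Lambda(a,b),\qquad\hbox{where } a=\frac{2(D-\bar\delta)}{\bar c},\quad b=\frac{2\bar\delta}{\bar c}.$$
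Equality holds for the square wave that stays at $0$ during a time $a$ and at $D$ during a time $b$.
\end{theorem}

\paragraph{Fisher's geometrical model.} For \eqref{eq:FGM}, equation \eqref{eq:main} has Gaussian solutions with covariance $\mu I_n$ and mean $y(t)\,\mathbf u$, where $y'=\mu(\delta-y)$. For them, $\mb=-\mu n/2-(y-\delta)^2/2$. Along the periodic solution driven by the square wave, the integral of $(y-\delta)^2/2$ over a period is $D^2/[\mu(\coth(\mu a/2)+\coth(\mu b/2))]$. By convexity of $\coth$, every trajectory in Theorem~\ref{th:square} satisfies
$$\liminf_{t\to+\infty}\ \langle\mb\rangle_t\ \ge\ -\frac{\mu n}{2}-\frac{D\,\bar c}{4\mu}\,\tanh\Big(\frac{\mu D}{2\bar c}\Big),$$
with equality for the symmetric square wave. The last term is thus the largest lag load that an optimum with range $D$ and mean speed $\bar c$ can inflict.

\subsection{Comparisons that hold for every landscape}
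Here again $U=0$. Let $Y$ be a compact metric space of environmental states. A \emph{cycle} is a periodic, piecewise continuous map $e:\R\to Y$. A \emph{confining landscape} is a continuous function $M:Y\times\R^n\to\R$ that tends to $-\infty$ as $|x|\to\infty$, uniformly on $Y$. For $m(t,x)=M(e(t),x)$, the limit $\Lambda(e)$ of $\langle\mb\rangle_t$ exists and does not depend on $q_0$ (Appendix~A).

\begin{definition}\label{def:fold}
Let $e$ and $w$ be cycles with periods $T$ and $S$. We say that $e$ \emph{folds onto} $w$ if there is a probability measure $\nu$ on $(\R/T\Z)\times(\R/S\Z)\times\R$, with coordinates $(t,s,\sigma)$, such that:
\begin{itemize}
\item[(F1)] $e(t)=w(s)$ for $\nu$-almost every $(t,s,\sigma)$;
\item[(F2)] $\int(\p_t\chi+\sigma\,\p_s\chi)\,d\nu=0$ for every $C^1$ function $\chi(t,s)$;
\item[(F3)] under $\nu$, $s$ is uniformly distributed and $\E[\sigma^2\,|\,s]\le1$.
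\end{itemize}
\end{definition}

One should think of $\nu$ as the occupation measure of $(t,s(t),s'(t))$, where $s(t)$ is a clock that runs forwards or backwards along $w$. The clock always shows the current environment, visits all of $w$ evenly, and has mean square speed at most $1$ at each point. Note that (F2), applied to functions of $t$ only, makes $t$ uniformly distributed.

\begin{theorem}\label{th:fold}
For two cycles $e$ and $w$, the following are equivalent:

(a) $e$ folds onto $w$;

(b) $\Lambda(e)\ge\Lambda(w)$ for every $n\ge1$, every $\mu>0$ and every confining landscape;

(c) the same inequality holds for $n=2$, every $\mu>0$ and every confining landscape.
\end{theorem}

\begin{corollary}\label{cor:fold}
(i) For every cycle $e$ and every confining landscape, $\omega\mapsto\Lambda(e(\omega\,\cdot))$ is nonincreasing on $(0,+\infty)$.

(ii) Assume that $e$ and $w$ are continuous, and one-to-one on $\R/T\Z$ and $\R/S\Z$. Then (b) holds if and only if $w(s)=e(\pm\omega s+t_0)$ for some $\omega\ge1$ and $t_0\in\R$.

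(iii) Let $e$ run through three distinct states in a fixed cyclic order, several times per period. Let $w$ be the regular cycle with the same order and the same mean duration of each state. If $e$ is not itself regular, there are $\mu>0$ and a confining landscape on $\R^2$ for which $\Lambda(e)<\Lambda(w)$.
\end{corollary}

Part (i) is the conjecture of \cite{RPBM}, in the non-strict sense; it can also be deduced from \cite{LLPZ} by exhausting $\R^n$ with balls. Part (ii) is a converse: among cycles that never revisit a state within a period, frequency is the only feature with a landscape-independent effect. Part (iii) shows that Theorem~\ref{th:two} cannot be extended to three environments.

\subsection{The most favourable ordering}
Consider $\p_tv=\p_{xx}v+c(t)V(x)\,v$ on the circle $\R/2\pi\Z$, with $c$ periodic, and let $\Lambda(cV)$ be its principal growth rate. Let $c^\#$ be the symmetric decreasing rearrangement of $c$ over one period. The conjecture of \cite{BMN} is that $\Lambda(c^\#V)\ge\Lambda(cV)$, so that the best ordering for the population is unimodal. It is supported there by a proof for quadratic $V$ on the whole space and by two asymptotic regimes. It fails even when all the environments have the same single fitness peak.

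\begin{theorem}\label{th:rearr}
There are a bounded even function $V$, nonincreasing on $[0,\pi]$, and a periodic step function $c\ge0$ with three values, such that $\Lambda(cV)>\Lambda(c^\#V)$.
\end{theorem}

\section{Discussion}\label{sec:disc}

Theorems~\ref{th:two} and~\ref{th:square} reduce an optimisation over all time courses to the choice of two durations. The best durations depend on the landscape, but the form of the optimal protocol does not. With two drugs, irregular timing never lowers the long-run growth rate of the pathogen. With three drugs it can, by Corollary~\ref{cor:fold}(iii): lineages must then travel around a loop in the space of environments, and can no longer turn back.

The symmetry of mutations matters. In the juvenile--adult model with fluctuating birth rates of \cite{MSS}, the two matrices cannot be symmetrised simultaneously, and periodic switching gives a larger growth rate than random switching when the switching is fast.

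We have not treated the cases of equality, nor the effects of a finite population size. Theorem~\ref{th:rearr} also leaves open the rearrangement problem for two-valued $c$, and the problem with a space-time volume constraint studied in \cite{BMN}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:two} and Corollary~\ref{cor:matrix}}

The key step is to find one probability density $\rho$ such that the functional $\int\rho\ln v$ controls every schedule.

Let $(\Omega,dx)$ be a finite measure space, and let $\V$ be the set of bounded measurable functions that are positive almost everywhere. Let $e^{tA}$ and $e^{tB}$ be semigroups of symmetric operators on $L^2(\Omega)$, given by nonnegative kernels. Assume that they preserve $\V$ and that $e^{tA}1,\,e^{tB}1\le e^{C_0t}$. Integrals of logarithms below take values in $[-\infty,+\infty)$.

\begin{lem}\label{lem:key}
Let $a,b>0$, let $f,g\in\V$ have unit $L^2$ norm, and set $Z=\langle g,e^{bB/2}e^{aA/2}f\rangle$. There are a bounded probability density $\rho$ and numbers $\alpha,\beta\in\R$, $\gamma_A,\gamma_B\ge0$ such that
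\begin{equation}\label{eq:tight}
(\alpha a-\gamma_A)+(\beta b-\gamma_B)\ge2\ln Z
\end{equation}
and, for all $\tau\ge0$ and $v\in\V$,
\begin{equation}\label{eq:run}
\int\rho\ln(e^{\tau A}v)\ge\int\rho\ln v+\alpha\tau-\gamma_A,\qquad
\int\rho\ln(e^{\tau B}v)\ge\int\rho\ln v+\beta\tau-\gamma_B .
\end{equation}
\end{lem}

\noindent\emph{Proof. Step 1: the reference path.} Use the generator $A$ on $[-a/2,0]$ and $B$ on $[0,b/2]$. Let $\phi_s$ be the forward evolution of $\phi_{-a/2}=f$, and let $\psi_s$ be the backward evolution of $\psi_{b/2}=g$. Thus, if $s<s'$ lie in the same one of the two intervals, and $K$ is the corresponding semigroup at time $s'-s$, then
$$\phi_{s'}=K\phi_s,\qquad\psi_s=K\psi_{s'} .$$
By symmetry, $\rho_s:=\phi_s\psi_s/Z$ is a probability density for each $s$. Set
$$\Ec_s(v)=\int\rho_s\ln\frac{v}{\sqrt{\rho_s}},\qquad Q(s)=\frac12\int\rho_s\ln\frac{\phi_s}{\psi_s}.$$
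The function $Q$ is finite because $\phi_s$ and $\psi_s$ are bounded. At the two ends,
$$Q(b/2)=\frac12\int\rho_{b/2}\ln\frac{Z\rho_{b/2}}{g^2},\qquad -Q(-a/2)=\frac12\int\rho_{-a/2}\ln\frac{Z\rho_{-a/2}}{f^2}.$$
Since $f^2$ and $g^2$ are probability densities and relative entropies are nonnegative,
\begin{equation}\label{eq:total}
Q(b/2)-Q(-a/2)\ge\ln Z .
\end{equation}

\noindent\emph{Step 2: both directions give the same gain.} With $s<s'$ and $K$ as above, Jensen's inequality gives
$$\ln\frac{Kv}{K\phi_s}\ \ge\ \frac{K\big(\phi_s\ln(v/\phi_s)\big)}{K\phi_s}.$$
The positive part of $\phi_s\ln(v/\phi_s)$ is at most $v$. We may therefore multiply by $\rho_{s'}$, integrate, and use the symmetry of $K$. This gives the first of the inequalities
$$\int\rho_{s'}\ln\frac{Kv}{\phi_{s'}}\ge\int\rho_s\ln\frac{v}{\phi_s},\qquad
\int\rho_{s}\ln\frac{Kv}{\psi_{s}}\ge\int\rho_{s'}\ln\frac{v}{\psi_{s'}} ,$$
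and the second follows by exchanging the roles of $\phi$ and $\psi$. Moreover,
$$\int\rho_s\ln\frac v{\phi_s}=\Ec_s(v)-Q(s)-\tfrac12\ln Z,\qquad\int\rho_s\ln\frac v{\psi_s}=\Ec_s(v)+Q(s)-\tfrac12\ln Z .$$
Hence
\begin{equation}\label{eq:both}
\Ec_{s'}(Kv)\ge\Ec_s(v)+Q(s')-Q(s),\qquad \Ec_{s}(Kv)\ge\Ec_{s'}(v)+Q(s')-Q(s).
\end{equation}
In words, crossing $[s,s']$ at unit speed yields the gain $Q(s')-Q(s)$, whichever the direction. Gains add up along successive crossings.

\smallskip
\noindent\emph{Step 3: runs of arbitrary length.} Define $\rho=\rho_0$ and
$$\alpha=\sup_{-a/2\le s<s'\le0}\frac{Q(s')-Q(s)}{s'-s},\qquad\gamma_A=\alpha a-2\big(Q(0)-Q(-a/2)\big).$$
One round trip over $[s,s']$, starting from $v=1$, gives
$$\Ec_s(1)+2(Q(s')-Q(s))\le\Ec_s(K^21)\le\Ec_s(1)+2C_0(s'-s).$$
Thus $\alpha\le C_0$ is finite, and $\gamma_A\ge0$ by the definition of $\alpha$.

Let $\tau\le a$. Going from $0$ to $-\tau/2$ and back takes a time $\tau$ and yields
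\begin{equation}\label{eq:short}
2\big(Q(0)-Q(-\tau/2)\big)=\alpha a-\gamma_A-2\big(Q(-\tau/2)-Q(-a/2)\big)\ge\alpha\tau-\gamma_A .
\end{equation}

Let $\tau>a$ and $\eta>0$. Choose $[s,s']\subset[-a/2,0]$, of length $h$, with $Q(s')-Q(s)\ge(\alpha-\eta)h$. Let $k$ be the least integer such that $\tau':=\tau-2kh\le a$. Then $\tau'/2>a/2-h\ge-s'$, so the trip from $0$ to $-\tau'/2$ and back passes through $s'$. At its first passage there, insert $k$ round trips from $s'$ to $s$. The total duration is $\tau$. By \eqref{eq:short}, the total gain is at least
$$\alpha\tau'-\gamma_A+2kh(\alpha-\eta)\ \ge\ \alpha\tau-\gamma_A-\eta\tau .$$
Letting $\eta\to0$, we get $\Ec_0(e^{\tau A}v)\ge\Ec_0(v)+\alpha\tau-\gamma_A$ for all $\tau\ge0$. This is the first inequality in \eqref{eq:run}.

The same construction on $[0,b/2]$ defines $\beta$ and $\gamma_B=\beta b-2(Q(b/2)-Q(0))$, and gives the second inequality. Finally, \eqref{eq:tight} is \eqref{eq:total}. $\Box$

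\medskip
\noindent\emph{Proof of Theorem~\ref{th:two}.} We start with (iii). Let $\Omega_R$ be the ball of radius $R$ centred at $0$. The semigroups obtained by killing the paths that leave $\Omega_R$ satisfy the assumptions of Lemma~\ref{lem:key}, and they increase to $e^{tA}$ and $e^{tB}$ as $R\to\infty$. The norm of a positive operator can be computed on nonnegative functions. Hence we can choose $R$, and then $f,g\in\V$, so that $2\ln Z\ge(a+b)\Lambda(a,b)-\eps$. Apply the lemma and set $\gamma=(\gamma_A+\gamma_B)/2$. Then \eqref{eq:tight} is the required inequality between $\alpha,\beta$ and $\gamma$.

Consider any schedule. Using $m\ge\min(m_A,m_B)$ in \eqref{eq:FK}, we find $c_0>0$, independent of the schedule, such that $v(1)\ge c_0$ on $\Omega_R$ and $\int v(t)\ge c_0$ for $t\le1$. Indeed, from any point of $\Omega_R$, the process $X$ lies at time $1$ in the ball where $q_0$ is bounded below, without having left a fixed larger ball, with a probability bounded away from $0$. This settles $t\le1$.

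For $t\ge1$, $v(t)$ dominates the solution $\tilde v(t)$ of the killed problem with $\tilde v(1)=c_0$. The interval $[1,t]$ contains at most $N(t)/2+1$ runs of each environment. Applying \eqref{eq:run} to each run gives
$$\int\rho\ln\tilde v(t)\ge\alpha t_A+\beta t_B-\gamma N(t)-C ,$$
with $C$ independent of $t$ and of the schedule. By Jensen's inequality, $\ln\int\tilde v(t)\ge\int\rho\ln\tilde v(t)-\int\rho\ln\rho$. This proves \eqref{eq:affine}.

Part (ii) follows on dividing \eqref{eq:affine} by $t$, using $\gamma\ge0$, and letting $t\to\infty$ and then $\eps\to0$.

For (i), the lower bound is a case of (ii). The symmetric operator $e^{bB/2}e^{aA}e^{bB/2}$ has norm $e^{(a+b)\Lambda(a,b)}$. Under the regular schedule we thus have $\|v(t)\|_{L^2}\le Ce^{t\Lambda(a,b)}$, and the upper bound follows from \eqref{eq:L1L2} in Appendix~A. $\Box$

\medskip
\noindent\emph{Proof of Corollary~\ref{cor:matrix}.} Apply Lemma~\ref{lem:key} on a finite set, and let $W$ be the product on the left-hand side. By \eqref{eq:run} and \eqref{eq:tight}, $\int\rho\ln(W^j1)\ge2jk\ln Z$ for all $j\ge1$. Hence $r(W)\ge Z^{2k}$. The supremum of $Z^2$ over $f$ and $g$ is $\|e^{bB/2}e^{aA/2}\|^2=r(e^{bB}e^{aA})$. $\Box$

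\subsection{Proof of Theorem~\ref{th:square}}
Since $q_0$ dominates a multiple of the uniform density on some ball, it is enough to prove the lower bound when $q_0$ is that uniform density. Fix $t$, and let $Z(\delta)=\int v(t)$.

The functional $\ln Z$ is concave. To see this, freeze $X$ on the intervals of a partition of $[0,t]$ in \eqref{eq:FK}, and let $\delta$ vary along a segment. The resulting finite-dimensional integrand is jointly log-concave in the parameter of the segment and in the positions of $X$. Marginals of log-concave functions are log-concave \cite{Pre}, and we conclude by dominated convergence as the mesh tends to $0$.

For $\ell\in(0,D)$, set $\delta^\ell=D\,\one_{\{\delta>\ell\}}$. By the coarea formula, for almost every $\ell$ this function coincides almost everywhere on $(0,t)$ with a schedule having $N_\ell$ switches, and $\int_0^DN_\ell\,d\ell\le\mathrm{Var}_{[0,t]}\delta$. Given an integer $k$, consider the levels $\ell_j=(j+\theta)D/k$ for $0\le j<k$. By averaging over $\theta\in(0,1)$, we can choose $\theta$ so that
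$$\frac1k\sum_jN_{\ell_j}\le\frac1D\,\mathrm{Var}_{[0,t]}\delta .$$
The function $\delta_k=\frac1k\sum_j\delta^{\ell_j}$ satisfies $|\delta_k-\delta|\le D/k$. By concavity and \eqref{eq:affine},
$$\ln Z(\delta_k)\ge\frac1k\sum_j\ln Z(\delta^{\ell_j})\ge\alpha t+\frac{\beta-\alpha}{D}\int_0^t\delta_k-\frac\gamma D\,\mathrm{Var}_{[0,t]}\delta-C .$$
By dominated convergence, the same bound holds with $\delta$ in place of $\delta_k$. Since $\bar\delta/D=b/(a+b)$ and $\bar c/D=2/(a+b)$, we obtain
$$\liminf_{t\to\infty}\ \langle\mb\rangle_t\ge\frac{\alpha a+\beta b-2\gamma}{a+b}\ge\Lambda(a,b)-\frac{\eps}{a+b},$$
and $\eps$ is arbitrary. The statement on the square wave is Theorem~\ref{th:two}(i). $\Box$

\subsection{Proof of Theorem~\ref{th:fold}}
Clearly (b) implies (c). We write $[f]$ for the mean of a function $f$ on $\R/S\Z$.

\paragraph{(a) implies (b).} Let $\lambda=\lambda_R(w)$ be the Dirichlet principal growth rate of $w$ in $\Omega_R$ (Appendix~A). Let $\phi,\psi>0$ be the $S$-periodic solutions, vanishing on $\p\Omega_R$, of
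$$\p_s\phi=\tfrac{\mu^2}2\Delta\phi+\big(M(w(s),x)-\lambda\big)\phi,\qquad-\p_s\psi=\tfrac{\mu^2}2\Delta\psi+\big(M(w(s),x)-\lambda\big)\psi ,$$
normalised so that $\rho=\phi\psi$ has integral $1$ for each $s$. Let $v(t,x)>0$ be the $T$-periodic Dirichlet eigenfunction of $e$ in $\Omega_{2R}$, with rate $\lambda'=\lambda_{2R}(e)$. On $\Omega_R$, set
$$h=\frac12\ln\frac\phi\psi,\qquad G=\ln\frac{v(t,\cdot)}{\sqrt{\rho(s,\cdot)}},\qquad\Phi(t,s)=\int\rho\,G .$$
The equations give $\p_s\rho=\mu^2\,\mathrm{div}(\rho\nabla h)$.

The functions $\phi$ and $\psi$ are comparable to the distance to $\p\Omega_R$ and have bounded gradients. Hence $\rho|\nabla h|^2$, $\rho|\nabla G|^2$ and $|\nabla\sqrt\rho|^2$ are bounded, and there are no boundary terms in the following integrations by parts:
\begin{align*}
\p_s\Phi&=-\mu^2\int\rho\,\nabla h\cdot\nabla G,\\
\p_t\Phi&=\int\rho\,M(e(t),\cdot)-\lambda'+\frac{\mu^2}2\int\rho\,|\nabla G|^2-\frac{\mu^2}2\int|\nabla\sqrt\rho|^2 .
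\end{align*}
Define
$$P(s)=\int\rho\,M(w(s),\cdot)-\frac{\mu^2}2\int|\nabla\sqrt\rho|^2,\qquad k(s)=\frac{\mu^2}2\int\rho\,|\nabla h|^2\ge0 .$$
Whenever $e(t)=w(s)$, completing the square gives
\begin{equation}\label{eq:square}
\p_t\Phi+\sigma\,\p_s\Phi=P(s)-\sigma^2k(s)-\lambda'+\frac{\mu^2}2\int\rho\,|\nabla G-\sigma\nabla h|^2 .
\end{equation}
The same computation with $\phi$ in place of $v$, $t=s$ and $\sigma=1$ has $G=h$, and reads $\frac d{ds}\int\rho h=P-k-\lambda$. By periodicity, $\lambda=[P-k]$.

The function $\Phi$ is Lipschitz, and is $C^1$ away from the finitely many lines on which $t$ is a jump time of $e$. These lines are $\nu$-negligible, so (F2) applies to $\Phi$ by mollification. Integrating \eqref{eq:square} against $\nu$ and using (F1) and (F3), we get $0\ge[P-k]-\lambda'$. Thus $\lambda_{2R}(e)\ge\lambda_R(w)$, and (b) follows as $R\to\infty$.

\paragraph{(c) implies (a).} Let $d(t,s)$ be the lower semicontinuous envelope of $\mathrm{dist}(e(t),w(s))$, and let $\Gamma=\{d=0\}$, a closed set. Let $\mathcal P$ be the convex set of probability measures on $\Gamma\times\R$ that satisfy (F2) and $\int\sigma^2d\nu<\infty$. For continuous functions $f$ and $k>0$ on $\R/S\Z$, set
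$$\Psi(\nu;f,k)=\int\big(f(s)-k(s)\sigma^2\big)\,d\nu-[f-k].$$
Steps 1 and 2 show that for each pair $(f,k)$ there is $\nu\in\mathcal P$ with $\Psi(\nu;f,k)\ge0$.

\smallskip
\noindent\emph{Step 1: a landscape that encodes $w$.} Choose a $C^1$ one-to-one parametrisation $z:\R/S\Z\to\R^2$ of a circle, with $|z'|^2/2=k$. For an integer $K\ge1$, let
$$M_K(y,x)=\sup_s\big\{f(s)-K|x-z(s)|-K\,\mathrm{dist}(y,w(s))\big\}.$$
This function is confining and $K$-Lipschitz in $x$, and $M_K(w(s),z(s))\ge f(s)$. We apply (c) to the landscape $M_K/\mu^2$ and let $\mu\to0$.

To bound $\Lambda(w)$ from below, write $X_s=z(s)+\xi_s$ and use the Cameron--Martin formula. This makes $\xi$ a Brownian motion of variance $\mu^2$, at the price of the factor
$$\exp\Big(-\frac1{\mu^2}\int z'\cdot d\xi-\frac1{\mu^2}\int k\,ds\Big).$$
Since $\Lambda$ does not depend on $q_0$, we may take $\xi_0$ uniform on $\Omega_{\mu/2}$. Restrict to the event that $|\xi_s|<\mu$ for all $s\le t$. Its probability is at least $c\,e^{-Ct}$, with $c$ and $C$ independent of $\mu$. The event is invariant under $\xi\mapsto-\xi$, so dropping the stochastic integral can only decrease the expectation. Therefore
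$$\mu^2\Lambda(w)\ge[f-k]-K\mu-C\mu^2 .$$

To bound $\Lambda(e)$ from above, let $L=KT$. By the Markov property,
$$\Lambda(e)\le\frac1L\ln\sup_x\E_x\exp\Big(\frac1{\mu^2}\int_0^LM_K(e(t),X_t)\,dt\Big).$$
The Bou\'e--Dupuis formula \cite{BD} states that, for a bounded measurable functional $F$ of a standard Brownian motion $W$ on $[0,L]$,
$$\ln\E\,e^{F(W)}=\sup_u\E\Big[F\Big(W+\int_0^\cdot u\Big)-\frac12\int_0^L|u|^2\Big],$$
where $u$ ranges over square-integrable progressively measurable processes. Apply it to our functional, truncated from below, and use the Lipschitz bound to remove $\mu W$. This gives
$$\mu^2\Lambda(e)\le\frac1L\sup_{\zeta\in H^1}\int_0^L\Big(M_K(e(t),\zeta)-\frac{|\zeta'|^2}2\Big)dt+\frac{K\mu}{L}\int_0^L\E|W_t|\,dt .$$
Since $\Lambda(e)\ge\Lambda(w)$ for all $\mu$, there is a path $\zeta_K$ such that
\begin{equation}\label{eq:path}
\frac1L\int_0^L\Big(M_K(e(t),\zeta_K)-\frac{|\zeta_K'|^2}2\Big)dt\ge[f-k]-\frac1K .
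\end{equation}

\noindent\emph{Step 2: the limit $K\to\infty$.} Let $\nu_K$ be the normalised occupation measure of $(t\bmod T,\zeta_K,\zeta_K')$, and denote its coordinates by $(t,x,p)$. By \eqref{eq:path}, $\int|p|^2d\nu_K$ is bounded, and the mean distance from $x$ to the circle tends to $0$. A subsequence thus converges weakly to some $\nu_\infty$.

For a compactly supported $C^1$ function $\chi(t,x)$, the integral $\int(\p_t\chi+p\cdot\nabla\chi)\,d\nu_K$ is a boundary term of order $1/L$. As $p$ is uniformly integrable, the same integral vanishes for $\nu_\infty$.

Next, the functions
$$\overline M_K(t,x)=\max_s\{f(s)-K|x-z(s)|-Kd(t,s)\}$$
are upper semicontinuous, bounded above, and dominate $M_K(e(t),x)$. They decrease to the function $\overline M_\infty$ that equals $f(s)$ when $x=z(s)$ with $(t,s)\in\Gamma$, and $-\infty$ elsewhere. In \eqref{eq:path}, replace $M_K$ by $\overline M_{K_0}$ with $K_0\le K$, then let $K\to\infty$ and $K_0\to\infty$. We obtain
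$$\int\Big(\overline M_\infty-\frac{|p|^2}2\Big)d\nu_\infty\ge[f-k].$$

Near the circle, let $\theta(x)\in\R/S\Z$ be the parameter of the radial projection of $x$. It is a $C^1$ function, with $|\nabla\theta(z(s))|=1/|z'(s)|$. Let $\nu$ be the image of $\nu_\infty$ under $(t,x,p)\mapsto(t,\theta(x),\nabla\theta(x)\cdot p)$. Then $\nu\in\mathcal P$. Since $k(s)\sigma^2\le|p|^2/2$, we have $\Psi(\nu;f,k)\ge0$.

\smallskip
\noindent\emph{Step 3: one measure for all $(f,k)$.} Take $\eta\in(0,1)$ and finitely many pairs $(f_i,k_i)$, one of which is $(0,1)$. Some $\nu\in\mathcal P$ satisfies $\Psi(\nu;f_i,k_i)\ge-\eta$ for all $i$. Otherwise, separation of convex sets in finite dimension would give a convex combination $(f,k)$ of these pairs with $\Psi(\cdot\,;f,k)\le-\eta$ on $\mathcal P$, contradicting Step 2.

The pair $(0,1)$ forces $\int\sigma^2d\nu\le2$. This condition defines a weakly compact subset of $\mathcal P$, on which each $\Psi(\cdot\,;f,k)$ is upper semicontinuous. By compactness, one $\nu\in\mathcal P$ satisfies $\Psi(\nu;f,k)\ge0$ for all $f$ and all $k>0$.

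Letting $k\to0$ shows that $s$ is uniformly distributed. Taking $f=0$ then gives (F3). As both $t$ and $s$ are uniform, the jump times of $e$ and $w$ are $\nu$-negligible, and (F1) follows. $\Box$

\subsection{Proof of Corollary~\ref{cor:fold}}
If $w(s)=e(\pm\omega s+t_0)$ with $\omega\ge1$, take for $\nu$ the image of the uniform measure under $s\mapsto(\pm\omega s+t_0,\,s,\,\pm1/\omega)$. This proves (i) and the `if' part of (ii).

Conversely, under the assumptions of (ii), let $\nu$ be a folding. By (F1), $e$ and $w$ have the same image. The homeomorphism $e^{-1}\circ w$ between the two circles maps the uniform measure to the uniform measure, so it has the form $s\mapsto\pm\omega s+t_0$ with $\omega=T/S$. Apply (F2) to $\chi_0(t\mp\omega s-t_0)$, where $\chi_0$ is $T$-periodic and $\chi_0'(0)=1$. This gives $\int\sigma\,d\nu=\pm1/\omega$, and (F3) forces $\omega\ge1$.

For (iii), suppose that $\nu$ is a folding of $e$ onto $w$. Let $s_0(t)$ map each run of $e$ increasingly and affinely onto the arc of $\R/S\Z$ where $w$ has the same state. The derivative $s_0'$ has mean $1$ and is not constant.

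The measure $\nu$ is carried by the interiors of the rectangles (run)$\times$(arc with the same state). Because there are three states, two such closed rectangles can only meet at a corner, and there $s=s_0(t)$. The function $\chi=s_0'(t)\,(s-s_0(t))$ is therefore Lipschitz on their union. Extend it to a Lipschitz function on the torus and mollify. Then (F2) gives $\int s_0'\,(\sigma-s_0')\,d\nu=0$. By the Cauchy--Schwarz inequality,
$$\int\sigma^2d\nu\ge\int(s_0')^2d\nu>1,$$
which contradicts (F3). So $e$ does not fold onto $w$, and (c) of Theorem~\ref{th:fold} fails. $\Box$

\subsection{Proof of Theorem~\ref{th:rearr}}
The idea is to switch an absorbing wall on and off. The resulting disturbance reaches the fitness peak with a delay, so that the peak is not best occupied in the middle of the phase when the wall is on.

Let $\Omega=(-\pi/2,\pi/2)$ and $g=\one_\Omega\cos^6x$. Let $\Delta_D$ be the Dirichlet Laplacian on $\Omega$. Its even eigenfunctions are $u_j=\cos((2j-1)x)$, with eigenvalues $-1-\omega_j$, where $\omega_j=(2j-1)^2-1$. We have $|u_j|\le(2j-1)u_1$ on $\Omega$, and $u_j/u_1\to(-1)^{j-1}(2j-1)$ at $\p\Omega$.

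\smallskip
\noindent\emph{Step 1: the problem with a wall.} Let $T=\tau+\eps$. The wall is on during $(0,\tau)$ and off during $(\tau,T)$. The monodromy operator on $L^2(\Omega)$ is $R_\eps e^{\tau\Delta_D}$, where $R_\eps=\one_\Omega\,e^{\eps\Delta}\,\one_\Omega$. It is compact and positivity improving, so its spectral radius $r$ is a simple eigenvalue with a positive even eigenfunction $\phi(0)$. Set $\phi(t)=e^{t\Delta_D}\phi(0)$. The adjoint eigenfunction is $\phi(\tau-t)$. We claim that, for suitable $\tau$ and $\eps$,
\begin{equation}\label{eq:claim}
H(t):=\int_\Omega g\,\phi(t)\,\phi(\tau-t)\quad\hbox{satisfies}\quad H(t_1)>H(\tau/2)\ \hbox{ for some }t_1\in(0,\tau).
\end{equation}

Let $p_\eps$ be the heat kernel of the circle. By the reflection principle, $R_\eps-e^{\eps\Delta_D}$ has the kernel $p_\eps(\pi-x-y)$. Thus
$$\phi(0)=r^{-1}e^{T\Delta_D}\phi(0)+\zeta,\qquad\zeta(x)=r^{-1}\int_\Omega p_\eps(\pi-x-y)\,\phi(\tau,y)\,dy>0 .$$
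Write $\phi(0)=\sum_j\phi_ju_j$ with $\phi_1=1$, and $\zeta=\sum_j\zeta_ju_j$. Identifying coefficients, we find that $\eta:=1-e^{-T}/r$ equals $\zeta_1>0$, and that
$$\phi_j=\eta\;\frac{\zeta_j/\zeta_1}{1-(1-\eta)e^{-\omega_jT}}\qquad(j\ge2).$$

Fix $\tau$ and let $\eps\to0$. Then $R_\eps e^{\tau\Delta_D}\to e^{\tau\Delta_D}$ in norm, so $r\to e^{-\tau}$ and $\eta\to0$. The ratio $\zeta_j/\zeta_1$ is the mean of $u_j/u_1$ for the weight $u_1\zeta$, so $|\zeta_j/\zeta_1|\le2j-1$. Hence $|\phi_j|\le Cj\eta$ for $j\ge2$, and $\phi(\tau)=e^{-\tau}(1+O(\eta))\,u_1$ uniformly on $\Omega$.

It follows that $\int u_1\zeta\ge c\,\eps^{3/2}$, by restricting $x$ and $y$ to within $\sqrt\eps$ of $\pi/2$. On compact subsets of $\Omega$, $\zeta$ is exponentially small in $1/\eps$. The weight $u_1\zeta$ therefore concentrates at $\p\Omega$, and $\zeta_j/\zeta_1\to(-1)^{j-1}(2j-1)$.

Now $g\,u_1=\cos^7x=(35u_1+21u_2+7u_3+u_4)/64$. For each fixed $t\in(0,\tau)$, we obtain
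$$e^\tau H(t)=\int_\Omega g\,u_1^2+\frac{\pi\eta}{128}\,H_1(t)+o(\eta),\qquad H_1(t)=\sum_{j=2}^4c_j\,\frac{\cosh(\omega_j(t-\tau/2))}{\sinh(\omega_j\tau/2)},$$
with $(c_2,c_3,c_4)=(-63,35,-7)$ and $(\omega_2,\omega_3,\omega_4)=(8,24,48)$. Since $\sum c_j\omega_j=0$ and $\sum c_j\omega_j^3=-322560$,
$$H_1''(\tau/2)=\frac2\tau\sum c_j\omega_j-\frac\tau{12}\sum c_j\omega_j^3+O(\tau^3)=26880\,\tau+O(\tau^3).$$
For small $\tau$, $H_1$ thus has a strict local minimum at $\tau/2$. Choosing $\tau$, then $t_1$, then $\eps$, we get \eqref{eq:claim}.

\smallskip
\noindent\emph{Step 2: a small reward at the peak.} By \eqref{eq:claim} and continuity, there are intervals $I_0,I_1\subset(0,\tau)$ of equal length, with $I_0$ centred at $\tau/2$, such that $\int_{I_1}H>\int_{I_0}H$. Let $r(\kappa,I)$ be the spectral radius of the monodromy operator when the potential $\kappa g$ is added during $I$. First-order perturbation of a simple eigenvalue gives
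$$\p_\kappa\ln r(0,I)=\frac{\int_IH(t)\,dt}{\langle\phi(0),\phi(\tau)\rangle}.$$
We can therefore fix $\kappa>0$ with $r(\kappa,I_1)>r(\kappa,I_0)$.

\smallskip
\noindent\emph{Step 3: replacing the wall by a potential.} For $K>1/\kappa$, let $V=g-K^2\one_{\Omega^c}$, which is even and nonincreasing on $[0,\pi]$. Let $c_I$ be the $T$-periodic function equal to $\kappa$ on $I$, to $1/K$ on $(0,\tau)\setminus I$, and to $0$ on $(\tau,T)$. Up to a translation, $c_{I_1}^\#=c_{I_0}$.

As $K\to\infty$, the Feynman--Kac kernel of the monodromy operator for $c_IV$ converges boundedly, almost everywhere, to that of the problem in Step 2. The operators converge in Hilbert--Schmidt norm, so $T\Lambda(c_IV)\to\ln r(\kappa,I)$. For large $K$, we get $\Lambda(c_{I_1}V)>\Lambda(c_{I_1}^\#V)$. $\Box$

\section*{Appendix A: growth rates and principal eigenvalues}

\paragraph{From $L^2$ to $L^1$.} If $X_0$ has density $q_0$, our assumptions give $\E\,e^{|X_t|}\le Ce^{Ct}$. When $m$ is bounded above, \eqref{eq:FK} shows that the mass of $v(t)$ outside $\Omega_{t^2}$ is at most $Ce^{C't-t^2}$. Applying the Cauchy--Schwarz inequality on $\Omega_{t^2}$, we get
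\begin{equation}\label{eq:L1L2}
\limsup_{t\to\infty}\ \langle\mb\rangle_t\le\limsup_{t\to\infty}\ \frac1t\ln\|v(t)\|_{L^2}.
\end{equation}

\paragraph{Cycles.} Let $U=0$, let $e$ be a cycle of period $T$, and let $M$ be a confining landscape. Let $\Pi$ be the monodromy operator on $L^2(\R^n)$, and let $\Pi_R$ be the one with Dirichlet conditions on $\p\Omega_R$. The operator $\Pi_R$ is compact, and we set $\lambda_R(e)=T^{-1}\ln r(\Pi_R)$. The corresponding periodic problem and its adjoint have positive eigenfunctions \cite{Dan,Hes}. They belong to $W^{2,1}_p$ for all $p<\infty$, so their spatial gradients are continuous up to the boundary. By comparison with the Dirichlet heat semigroup, they are comparable to the distance to $\p\Omega_R$.

A path that leaves $\Omega_R$ during $[0,T]$ either oscillates by at least $R/2$, or stays outside $\Omega_{R/2}$ throughout. The row and column integrals of the nonnegative kernel of $\Pi-\Pi_R$ therefore tend to $0$ uniformly as $R\to\infty$. By Schur's test, $\Pi_R\to\Pi$ in norm. Hence $\Pi$ is compact and $r(\Pi_R)\to r(\Pi)$.

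Comparison with the Dirichlet eigenfunction gives $\liminf\langle\mb\rangle_t\ge\lambda_R(e)$ for all $R$, and \eqref{eq:L1L2} gives $\limsup\langle\mb\rangle_t\le T^{-1}\ln r(\Pi)$. Thus $\Lambda(e)$ exists, does not depend on $q_0$, and equals $\lim_{R\to\infty}\lambda_R(e)$.

\end{document}
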